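\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\renewcommand{\thesection}{\S\arabic{section}.}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the recurrence relation for generalized Umemura polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the bilinear recurrence relation of
Kirillov and Taneda for the generalized Umemura polynomials $U_{n,m}$.
We attach to $U_{n,m}$ an even polynomial in an auxiliary variable. Its
zeros determine it up to three coefficients, and the recurrence is its
value at one point. The case $n=0$ gives the
Noumi--Okada--Okamoto--Umemura formula. We also correct a sign in the
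printed definition of the polynomial $U_{n,m}^{(1)}$ which enters the
recurrence.
\end{abstract}

\section{Introduction}

For special values of its parameters the sixth Painlev\'e equation
\begin{align*}
\frac{d^2q}{dt^2}={}&\frac12\left(\frac1q+\frac1{q-1}+\frac1{q-t}\right)
\left(\frac{dq}{dt}\right)^2
-\left(\frac1t+\frac1{t-1}+\frac1{q-t}\right)\frac{dq}{dt}\\
&+\frac{q(q-1)(q-t)}{t^2(t-1)^2}
\left(\alpha+\beta\frac{t}{q^2}+\gamma\frac{t-1}{(q-1)^2}
+\delta\frac{t(t-1)}{(q-t)^2}\right)
\end{align*}
has algebraic solutions. One family of them is governed by polynomials
which H.~Umemura \cite{U} defined through a Toda equation; see \cite{N}
for a survey and \cite{M} for a determinant formula. M.~Noumi, S.~Okada,
K.~Okamoto and H.~Umemura \cite{NOOU} conjectured an expression for these
polynomials as sums over subsets. A.N.~Kirillov and M.~Taneda introduced
more general sums $U_{n,m}$ and found a recurrence relation for them which
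contains that conjecture as the case $n=0$. The relation was announced in
\cite{KT0} and is the main theorem of \cite{KT}. We know of no other proof
for general $n$.

The proof in \cite{KT} expands the relation as a sum over pairs of subsets
$(I,J)$. To each pair it attaches a rational function and computes its
partial fraction expansion. It then splits the coefficients into pieces
and cancels the pieces belonging to different pairs against each other.

We use the same rational functions, but we sum over $I$ and $J$ first. The
double sum factorizes in terms of one polynomial $F(s)$, and all the
cancellations are replaced by a relation between $F(k)$ and $F(-k)$
(Lemma~\ref{sym}). No partial fraction coefficients and no matching of
pairs are needed, and no outside result is used.

The idea behind $F$ comes from soliton theory. Wave functions of
multi-soliton solutions are characterized by relations between their
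values at $k$ and $-k$, see \cite{D,SW}, and products of two wave
functions are the standard source of bilinear identities \cite{DJKM}. The
coefficients of $U_{n,m}$ already occur in the work of J.F.~van Diejen and
Kirillov on reflectionless operators \cite{DK}.

Sections 2 and 3 contain background and definitions. The recurrence is
stated and proved in Section 4, and Section 5 checks a sign on an example.

\section{Painlev\'e $VI$ and Umemura polynomials}

This section is needed only for Corollary~\ref{noou}. K.~Okamoto \cite{O}
showed that the $\tau$--functions along a chain of B\"acklund
transformations of Painlev\'e $VI$ satisfy a Toda equation. For Umemura's
chain of algebraic solutions they are, up to elementary factors,
polynomials $Y_m$ in $v=\sqrt{t/(t-1)}+\sqrt{(t-1)/t}$ depending on two
parameters $a,b$. These are determined by $Y_{-1}=Y_0=1$ and
\begin{equation}\label{toda}
\begin{split}
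Y_{m-1}Y_{m+1}={}&\left\{(2m+1)^2+a\,\frac{2-v}{4}+b\,\frac{2+v}{4}\right\}Y_m^2\\
&+(v^2-4)^2\left(Y_m\ddot Y_m-\dot Y_m^2\right)+v(v^2-4)Y_m\dot Y_m ,
\end{split}
\end{equation}
where the dot stands for $d/dv$. In the notation of \cite[(2.5)]{KT} one
has $Y_m=2^{m(m+1)}T_{m+1}$.

\section{Generalized Umemura polynomials}

Let $a,b$ be indeterminates. For integers $n,m\ge0$ put
\[
[n;m]=\{1,2,\ldots,n,\,n+2,n+4,\ldots,n+2m\},\qquad
[n;-1]=\{1,\ldots,n-1\}.
\]
Thus $[n;m-1]=[n;m]\setminus\{n+2m\}$ for all $m\geq 0$. We write $|I|$ for
the \emph{sum} of the elements of a set $I$. Let
\[
\bar a_k=a+(k-1)^2,\qquad a_0=1,\quad a_1=a,\quad
a_k=\bar a_k\,a_{k-2}\quad(k\ge2),
\]
and define $\bar b_k$, $b_k$ from $b$ in the same way. For
$k\in[n;m+1]$ put
\[
c(k)=\max\{0,(k-n)/2\},\qquad A_k=(-1)^{c(k)}a_kz^k,\qquad B_k=b_kw^k ,
\]
and for $I\subset T\subset[n;m+1]$ put
\[
u_T(I)=\prod_{i\in I}A_i\prod_{j\in T\setminus I}B_j
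\prod_{i\in I,\ j\in T\setminus I}\frac{i+j}{|i-j|}.
\]
The generalized Umemura polynomials which occur in the recurrence are
\begin{equation}\label{def}
U_{n,m}=\sum_{I\subset[n;m]}u_{[n;m]}(I),\qquad
U^{(1)}_{n,m}=\sum_{1\in I\subset[n;m]}\frac{u_{[n;m]}(I)}{A_1}
\prod_{i\in I\setminus\{1\}}\frac{1+i}{1-i}.
\end{equation}
The second sum is empty when $n=0$.

These are the definitions of \cite[\S3]{KT}, except that the last factor
is printed there as $(i+1)/(i-1)$. This is a misprint. The proof in
\cite{KT} works with $(1+i)/(1-i)$, Remark~2 in \S4 of that paper requires
the same sign, and with the printed sign the recurrence fails (see
Section~5).

We shall use two immediate consequences of the definitions. First, if
$I\subset T$ and $k\notin T$, then
\begin{equation}\label{add}
\begin{split}
u_{T\cup\{k\}}(I)&=B_k\,u_T(I)\prod_{i\in I}\frac{k+i}{|k-i|},\\
u_{T\cup\{k\}}(I\cup\{k\})&=A_k\,u_T(I)\prod_{j\in T\setminus I}\frac{k+j}{|k-j|}.
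\end{split}
\end{equation}
Second, if $k$ is the $\nu$-th smallest element of $[n;m+1]$, then
$\nu=k-c(k)$, and so
\begin{equation}\label{sign}
(-1)^\nu A_k=a_k(-z)^k .
\end{equation}

\section{Main result}

Let $z=\sinh(x/2)$ and $w=\cosh(x/2)$, so that $w^2-z^2=1$. The second
Hirota derivative is $D_x^2f\circ g=f''g-2f'g'+fg''$, with $'=d/dx$.

\begin{Theorem}[Kirillov--Taneda]\label{main}
For all $n,m\ge0$,
\begin{equation}\label{rec}
\begin{split}
U_{n,m-1}U_{n,m+1}={}&\left(-\bar a_{n+2m+2}z^2+\bar b_{n+2m+2}w^2\right)U_{n,m}^2
+8z^2w^2D_x^2U_{n,m}\circ U_{n,m}\\
&-\frac{4}{(n+2m+1)^2}\,ab(a-b)z^2w^2\left(U^{(1)}_{n,m}\right)^2 .
\end{split}
\end{equation}
\end{Theorem}

Fix $n$ and $m$, and abbreviate
\[
S=[n;m],\quad r=n+m=\#S,\quad N=n+2m,\quad M=N+2,
\]
as well as $u=u_S$, $U=U_{n,m}$ and $I^c=S\setminus I$. The proof uses
three polynomials in a new variable $s$:
\begin{align*}
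F(s)&=\sum_{I\subset S}u(I)\prod_{i\in I}(s+i)\prod_{j\in I^c}(s-j),\\
P(s)&=(b+s^2)w^2F(1+s)F(1-s)-(a+s^2)z^2F(-1-s)F(-1+s),\\
\Delta(s)&=\prod_{k\in S}(1+s-k)(1-s-k)=\prod_{k\in S}\left((k-1)^2-s^2\right).
\end{align*}
Both $P$ and $\Delta$ are even. We shall see that $P/\Delta$ is a linear
combination of $s^2$, $1$ and $s^{-2}$, and that (\ref{rec}) is its value
at $s=N+1$.

\begin{Lemma}\label{sym}
Put $\rho_0=F(0)$ and, for $k\in S$,
\[
\rho_k=\prod_{j\in S}(-k-j)\sum_{I\subset S\setminus\{k\}}
u_{S\setminus\{k\}}(I)\prod_{i\in I}\sgn(k-i).
\]
Then for every $k\in S\cup\{0\}$,
\[
F(k)=a_k(-z)^k\rho_k,\qquad F(-k)=b_kw^k\rho_k .
\]
\end{Lemma}

\noindent{\bf Proof.} The case $k=0$ is trivial. Let $k$ be the $\nu$-th
smallest element of $S$, and let $T=S\setminus\{k\}$. Only the subsets
without $k$ contribute to $F(-k)$, and only those containing $k$
contribute to $F(k)$. By (\ref{add}),
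\begin{align*}
F(-k)&=B_k\prod_{j\in S}(-k-j)\sum_{I\subset T}u_T(I)\prod_{i\in I}\sgn(k-i),\\
F(k)&=A_k\prod_{j\in S}(k+j)\sum_{I\subset T}u_T(I)\prod_{j\in T\setminus I}\sgn(k-j).
\end{align*}
The first line is $B_k\rho_k$. Since
$\prod_{j\in T}\sgn(k-j)=(-1)^{r-\nu}$, the second is
$(-1)^\nu A_k\rho_k$, and (\ref{sign}) applies. \hfill$\square$

\medskip
The next lemma recovers from $F$ the other polynomials in (\ref{rec}).

\begin{Lemma}\label{val}
We have
\begin{align}
U_{n,m-1}\prod_{j\in S}(-N-j)&=\rho_N,\label{down}\\
U_{n,m+1}\prod_{j\in S}(M-j)&=b_Mw^MF(M)-a_M(-z)^MF(-M),\label{up}\\
2\,U^{(1)}_{n,m}\prod_{j\in S\setminus\{1\}}(j-1)&=(-1)^r\rho_1
\qquad(n\ge1).\label{one}
\end{align}
\end{Lemma}

\noindent{\bf Proof.} All the signs $\sgn(N-i)$ in $\rho_N$ equal $1$,
which gives (\ref{down}). (If $S$ is empty, both sides are $1$.)

Applying (\ref{add}) with $T=S$ and $k=M$, we find that the left side of
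(\ref{up}) is $B_MF(M)+(-1)^rA_MF(-M)$. Now use (\ref{sign}) with
$\nu=r+1$.

Finally, (\ref{add}) with $T=S\setminus\{1\}$ and $k=1$ gives
\[
U^{(1)}_{n,m}=\prod_{j\in T}\frac{j+1}{j-1}\ \sum_{I\subset T}(-1)^{\#I}u_T(I).
\]
The last sum is the one in the definition of $\rho_1$, and (\ref{one})
follows. \hfill$\square$

\begin{Lemma}\label{inf}
As $s\to\infty$,
\[
\frac{P(s)}{\Delta(s)}=\left((b+s^2)w^2-(a+s^2)z^2\right)U^2
+8z^2w^2D_x^2U\circ U+O(s^{-1}).
\]
\end{Lemma}

\noindent{\bf Proof.} By the definitions,
\[
\frac{P(s)}{\Delta(s)}=\sum_{I,J\subset S}u(I)u(J)
\left\{(b+s^2)w^2R_{I,J}-(a+s^2)z^2R_{I^c,J^c}\right\},
\]
where
\[
R_{I,J}=\prod_{i\in I}\frac{1+s+i}{1+s-i}\ \prod_{j\in J}\frac{1-s+j}{1-s-j}.
\]
Put $Q(I,J)=(|I|-|J|)^2-|I|-|J|$. From
$\log\frac{y+i}{y-i}=2i/y+O(y^{-3})$ we get
\[
R_{I,J}=\exp\left(\frac{2|I|}{1+s}+\frac{2|J|}{1-s}\right)+O(s^{-3})
=1+\frac{2(|I|-|J|)}{s}+\frac{2Q(I,J)}{s^2}+O(s^{-3}).
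\]
The terms in $1/s$ are antisymmetric in $I,J$ and drop out of the sum. It
remains to check that
\begin{equation}\label{hir}
4z^2w^2D_x^2\,u(I)\circ u(J)=\left\{w^2Q(I,J)-z^2Q(I^c,J^c)\right\}u(I)u(J).
\end{equation}
Here $u(I)$ is a constant multiple of $z^{|I|}w^{|I^c|}$. We have
\[
\frac{D_x^2f\circ g}{fg}=(\log fg)''+\left((\log (f/g))'\right)^2,
\]
\[
(\log z)''=-\frac1{4z^2},\qquad(\log w)''=\frac1{4w^2},\qquad
(\log (z/w))'=\frac1{2zw}.
\]
So the left side of (\ref{hir}) is $u(I)u(J)$ times
\[
-(|I|+|J|)w^2+(|I^c|+|J^c|)z^2+(|I|-|J|)^2 .
\]
This agrees with the right side, because $w^2-z^2=1$ and
$|I^c|-|J^c|=|J|-|I|$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Let $k\in S\cup\{M\}$ with
$k\ge2$. Then $k-2\in S\cup\{0\}$, so Lemma~\ref{sym} applies to
$F(\pm(k-2))$. Since $a_k=\bar a_ka_{k-2}$ and $b_k=\bar b_kb_{k-2}$, it
gives
\begin{equation}\label{key}
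\begin{split}
P(k-1)&=\bar b_kw^2F(k)F(2-k)-\bar a_kz^2F(-k)F(k-2)\\
&=\rho_{k-2}\left\{b_kw^kF(k)-a_k(-z)^kF(-k)\right\}.
\end{split}
\end{equation}

For $k\in S$ the expression in braces vanishes, again by Lemma~\ref{sym}.
As $P$ is even, it is therefore divisible by every factor $(k-1)^2-s^2$ of
$\Delta$ with $k\ge2$. The only other possible factor of $\Delta$ is
$-s^2$, which is present when $n\ge1$. Hence $s^2P/\Delta$ is an even
polynomial, and Lemma~\ref{inf} shows that
\begin{equation}\label{three}
\frac{P(s)}{\Delta(s)}=\left((b+s^2)w^2-(a+s^2)z^2\right)U^2
+8z^2w^2D_x^2U\circ U+\frac{C}{s^2}
\end{equation}
with $C$ independent of $s$.

If $n=0$, there is no pole at $s=0$, so $C=0$; in this case
$U^{(1)}_{n,m}=0$ as well. If $n\ge1$, Lemma~\ref{sym} gives
\[
P(0)=bw^2F(1)^2-az^2F(-1)^2=ab(a-b)z^2w^2\rho_1^2 ,
\]
and by (\ref{one})
\[
C=-\frac{P(0)}{\prod_{j\in S\setminus\{1\}}(j-1)^2}
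=-4ab(a-b)z^2w^2\left(U^{(1)}_{n,m}\right)^2 .
\]
In both cases the right side of (\ref{three}) at $s=N+1$ is the right side
of (\ref{rec}).

On the other hand, (\ref{key}) with $k=M$, together with (\ref{down}) and
(\ref{up}), gives
\[
P(N+1)=U_{n,m-1}U_{n,m+1}\prod_{j\in S}(M-j)(-N-j)
=U_{n,m-1}U_{n,m+1}\,\Delta(N+1).
\]
Since $\Delta(N+1)\neq0$, the theorem follows. \hfill$\square$

\begin{description}
\item[Remarks 1.] The function $R_{I,J}+R_{J,I}$ is, after a shift of the
variable, the one decomposed into partial fractions in
\cite[Lemma~2]{KT}, and it is evaluated there at the same point. The two
computations in our Lemma~\ref{inf} correspond to Lemmas~3 and~5 of
\cite{KT}. The new step is (\ref{key}), which takes the place of
Lemmas~2, 4 and~6 of \cite{KT} and of the rearrangement of the double
sums.
\item[2.] The proof explains the last term of (\ref{rec}). Each zero
$\pm(k-1)$ of $\Delta$ is cancelled by linking $k$ to $k-2$. This is
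impossible only for $k=1$, which leaves a pole at the origin.
\end{description}

For $n=0$ we obtain the formula conjectured in \cite{NOOU} and first
proved by Taneda and by Kirillov, see \cite[\S2]{KT}. In those papers its
numerical coefficients are written as dimensions of representations of a
general linear group.

\begin{Corollary}\label{noou}
With $I$ running over the subsets of $\{1,\ldots,m\}$ and $j$ over the
complement of $I$,
\[
Y_m=\sum_{I}\ \prod_{i\in I,\ j\notin I}\frac{i+j}{|i-j|}\
\prod_{i\in I}a_{2i}\left(\frac{2-v}{4}\right)^{i}
\prod_{j\notin I}b_{2j}\left(\frac{2+v}{4}\right)^{j}.
\]
\end{Corollary}

\noindent{\bf Proof.} Put $v=e^x+e^{-x}$. Then $z^2=(v-2)/4$ and
$w^2=(v+2)/4$, so the sum is $U_{0,m}$, which is not zero. Moreover
$d^2/dx^2=(v^2-4)\,d^2/dv^2+v\,d/dv$ and $(dv/dx)^2=v^2-4$. Thus
(\ref{rec}) with $n=0$ is (\ref{toda}), and $U_{0,-1}=U_{0,0}=1$.
\hfill$\square$

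\section{Example}

We check the sign in (\ref{def}) directly for $n=m=1$. In this case
\begin{align*}
U_{1,0}&=bw+az,\\
U_{1,1}&=bb_3w^4+2ab_3zw^3-2a_3bz^3w-aa_3z^4,\\
U_{1,2}&=\cdots-6aa_3b_5z^4w^5+6a_5bb_3z^5w^4+\cdots,\\
U^{(1)}_{1,1}&=2(b_3w^3+a_3z^3).
\end{align*}
When the Hirota derivative is written by means of (\ref{hir}), both sides
of (\ref{rec}) are forms of degree $10$ in $z,w$. Two such forms agree on
$w^2-z^2=1$ only if their coefficients agree. Divide the coefficient of
$z^5w^5$ by $a_3b_3(b-a)$. The left side gives $6ab+96(a+b)$, and the
three terms on the right give
\[
4ab+64(a+b),\qquad 32(a+b),\qquad 2ab,
\]
as required. With the factor $(i+1)/(i-1)$ in (\ref{def}) we would have
$U^{(1)}_{1,1}=2(b_3w^3-a_3z^3)$. The third contribution would then be
$-2ab$, and (\ref{rec}) would fail.

\end{document}
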